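\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\demo}{\noindent {\sc Proof.}\;}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Disc}{{\rm Disc}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\begin{document}
\title[Invariants and subconfigurations]
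{A square root law for generating the invariants of a point configuration from those of its subconfigurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Answering a question of Beauville, Abdesselam showed that the invariants of five unordered points on the line are generated by those of their four-point subsets. We solve asymptotically the same problem for any number of points in any dimension. For $p$ points in general position in $\PP^n$, the least $q$ such that the invariants of the $q$-point subconfigurations generate the coordinate ring of the moduli space is
$(1+o(1))\sqrt{2np/(n+1)}$. For the binary $p$-ic one thus needs its factors of order about $\sqrt p$. The lower bound comes from a determinant of catalecticant type, and the upper bound from a study of zero-sum free sequences combined with secant varieties.
}

\vspace{5mm}

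\mbox{\small AMS subject classification (2020): 13A50; 14L24; 14N20; 05C60; 11B30}

\section{Introduction}

We work over $\CC$. Let $\cM_p$ be the moduli space of sets of $p$ points in linearly general position in $\PP^n$, up to homography. Listing the $q$-point subsets of a configuration, each up to its own homography and in no particular order, defines the {\em deck map}
\[
\delta_{p,q}:\cM_p\longrightarrow \Sym^{\binom{p}{q}}(\cM_q)\ .
\]
For $n=1$, the map $\delta_{5,4}$ records five $j$-invariants. It arose in Beauville's work on the Cremona group~\cite{Beauville}. Abdesselam~\cite{Abdesselam} proved with a computer that the six invariants of the binary quintic which define this map generate all invariants of degree divisible by $48$. He deduced that the symmetric functions of the five $j$-invariants generate $\CC[\cM_5]$, so that $\delta_{5,4}$ is injective. He then proposed the study of general $p$, $q$ and $n$ (loc.\ cit., \S5.1). His two questions take the following form.

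\begin{Question}\label{Qinj}
For which $q$ is $\delta_{p,q}$ injective?
\end{Question}

\begin{Question}\label{Qgen}
For which $q$ is $\CC[\cM_p]$ generated by symmetric functions of invariants of $q$-point subsets? Equivalently, when is $\delta_{p,q}$ a closed embedding?
\end{Question}

Problems of the first kind have been much studied. Boutin and Kemper~\cite{BK} reconstruct a generic configuration in $\PP^2$ from its five-point subsets. Pebody, Radcliffe and Scott~\cite{PRS} reconstruct every finite subset of the Euclidean plane from its subsets of size $18$. General counting arguments, due to Alon, Caro, Krasikov and Roditty~\cite{ACKR}, lead to injectivity for $q$ of order $\log p$. The second question has a graph-theoretic analogue raised by Pouzet (see~\cite{Thiery}), but for point configurations we know of no earlier result beyond the quintic.

This article answers Question \ref{Qgen} asymptotically, in every dimension. Let $q_n(p)$ be the least $q$ for which $\delta_{p,q}$ is a closed embedding; all larger $q$ then work too. Theorem \ref{Main} states that, for fixed $n$ and $p\to\infty$,
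\[
q_n(p)\sim\sqrt{\frac{2n}{n+1}\,p}\ .
\]
In particular no fixed $q$ can play for all $p$ the role that $q=4$ plays for the quintic.

\begin{Remark}
The gap between $\log p$ and $\sqrt p$ is due to highly symmetric configurations, such as the regular $p$-gon. Subsets of logarithmic size determine these points of $\cM_p$, but do not detect all the tangent vectors there.
\end{Remark}

Kac~\cite{Kac} and Dixmier, Erd\H{o}s and Nicolas~\cite{DEN} used cyclically symmetric forms to bound from below the number of fundamental invariants, and our lower bound starts from the same idea. The upper bound is related to the theorem that a subset of an abelian group of order $N$ without zero sums has $O(\sqrt N)$ elements~\cite{EH, Szemeredi, Olson}, and indeed at most $(1+o(1))\sqrt{2N}$~\cite{HZ}. We borrow from these papers the greedy construction of subset sums. In our setting, however, the elements available change after each choice, the symmetry group need not be abelian, and the factor $n/(n+1)$ has to come from geometry.

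Section \ref{Prelim} collects the background. Section \ref{Local} contains the lower bound and the main estimate, both of which are local. In Section \ref{Global} we deduce the main theorem and translate it for binary forms. Section \ref{Further} lists what remains to be done.

\section{Preliminaries on configurations and their symmetries}
\label{Prelim}

\subsection{Configurations and traces}
Let $G=PGL_{n+1}$, with Lie algebra $\fg$. A {\em configuration} is a finite set of at least $n+2$ points of $\PP^n$, any $n+1$ of which are independent. A {\em frame} is a configuration of $n+2$ points. The group $G$ acts simply transitively on ordered frames.

Let $X_p$ be the space of ordered configurations of $p$ points modulo $G$. Normalizing one frame identifies $X_p$ with a principal open subset of $\CC^{n(p-n-2)}$. Its coordinate ring is generated by coordinates and inverses of minors, that is, by functions of at most $2n+3$ points. We have $\cM_p=X_p/\mathfrak S_p$.

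For $f\in\CC[X_{q'}]$ with $q'\le p$, let $\Tr f\in\CC[\cM_p]$ be the sum of the values of $f$ on all ordered $q'$-tuples of distinct points of a configuration. Let $\cD_{p,q}$ be the algebra generated by the traces with $q'\le q$. A sum over $q'$-tuples is also a sum over $q$-subsets, and the coordinate ring of a symmetric power is generated by power sums. Hence $\cD_{p,q}$ is the ring of functions pulled back by $\delta_{p,q}$, and $q_n(p)$ is the least $q$ with $\cD_{p,q}=\CC[\cM_p]$.

\subsection{The local structure of the moduli space}
Fix a configuration $A$ of $p$ points, with stabilizer $H\subset G$. Let $(\cO,\fm)$ be the completed local ring of $X_p$ at $A$, the points being labelled by $A$ itself. The finite group $H$ acts by relabelling, and $\cO^H$ is the completed local ring of $\cM_p$.

For $a\in A$ let $V_a$ be the cotangent space of $\PP^n$ at $a$. Put $V_I=\bigoplus_{a\in I}V_a$ and $V=V_A$. The cotangent space $W=\fm/\fm^2$ sits in an exact sequence of $H$-modules
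\[
0\longrightarrow W\longrightarrow V\longrightarrow\fg^*\longrightarrow 0\ .
\]
Write $W_I=W\cap V_I$. For a frame $E\subset A$ we have
\begin{equation}\label{split}
V=W\oplus V_E\ ,\qquad W=\bigoplus_{a\notin E}W_{E\cup\{a\}}\ ,
\end{equation}
and $W_{E\cup\{a\}}$ is spanned by the differentials of the coordinates of $a$ in the frame $E$.

\subsection{Finite groups}
We use three standard results. By Noether's bound, $\Sym(W)^H$ is generated in degrees at most $|H|$. If a group $F$ of order $J$ acts on a commutative $\CC$-algebra $R$ and preserves an ideal $\mathfrak a$, then
\begin{equation}\label{benson}
\mathfrak a^J\subset R\cdot\mathfrak a^F
\end{equation}
(see~\cite{Fogarty}). By Jordan's theorem~\cite{Jordan}, every finite subgroup of $G$ has a normal abelian subgroup of index at most a constant $J_n$.

\begin{Lemma}\label{Group}
Let $H_0$ be a normal abelian subgroup of $H$ of largest order $N$, and suppose $N>(2n+2)!$.

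\noindent 1) At most $n+1$ points of $A$ lie in non-free $H_0$-orbits. In particular $N\le p$.

\noindent 2) If $g\in H_0$ has order greater than $(n+1)^2$, its centralizer in $H$ is $H_0$.
\end{Lemma}

\demo
A non-free orbit is fixed pointwise by a nontrivial homography, so it has at most $n+1$ points. If 1) failed, some union of such orbits would have between $n+2$ and $2n+2$ points. Then $H_0$ would act faithfully on it, which is impossible.

In 2), an orbit of $g^{n+1}$ spans $\PP^n$, so a matrix representing $g^{n+1}$ has distinct eigenvalues. If $h$ commutes with $g$, their matrices commute up to an $(n+1)$-th root of unity. The matrix of $h$ therefore commutes with that of $g^{n+1}$, and is diagonal in its eigenbasis. Thus the centralizer of $g$ is abelian and contains $H_0$. It must equal the centralizer of $H_0$, which is normal, and so it is $H_0$.
\qed

\section{The local invariant theory}
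\label{Local}

\subsection{A determinantal construction}

\begin{Proposition}\label{Lower}
If $q\ge n+2$ and $(n+1)(q+1)(q+2n)\le 2np$, then $\cD_{p,q}\ne\CC[\cM_p]$.
\end{Proposition}

\demo
Let $\zeta$ be a primitive $p$-th root of unity, and let $A$ consist of the points $(1:\zeta^i:\dots:\zeta^{ni})$, $i\in\ZZ/p$. A symmetry of $A$ preserves the rational normal curve through it, so $H$ is dihedral of order $2p$. Near the $i$-th point define coordinates $\xi_{i,c}$, $1\le c\le n$, by $x_c/x_{c-1}=\zeta^i\exp(\xi_{i,c})$. The rotations shift the index $i$, and a reflection sends $\xi_{i,c}$ to $-\xi_{-i,n+1-c}$. Put
\[
\partial_{k,c}=\sum_i\zeta^{ik}\frac{\partial}{\partial\xi_{i,c}}\ .
\]
For $0\le l\le q$ let $\beta_l=n+1+\lfloor l/n\rfloor$, and let $c_l\equiv l$ modulo $n$. Let $\alpha_j=j$ for $j<q$, and choose $\alpha_q$ so that $\sum\alpha_j+\sum\beta_l=p$. The hypothesis gives $q\le\alpha_q<p$. Consider the operator
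\[
\Delta=\det\left(\partial_{\alpha_j+\beta_l,\,c_l}\right)_{0\le j,l\le q}\ ,
\]
followed by evaluation at $\xi=0$. By the Cauchy--Binet formula,
\[
\Delta=\sum_{|I|=q+1}\det\left(\zeta^{i\alpha_j}\right)_{i\in I,\,j}\
\det\left(\zeta^{i\beta_l}\frac{\partial}{\partial\xi_{i,c_l}}\right)_{i\in I,\,l}\ .
\]
Each term differentiates with respect to $q+1$ different points, so $\Delta$ kills the traces which generate $\cD_{p,q}$. Also $\Delta\neq0$, because the coefficient of $\prod_{l=0}^q\partial/\partial\xi_{l,c_l}$ is a nonzero multiple of a product of nonzero Vandermonde determinants.

In each monomial of the original determinant, the indices $k$ are positive and add up to $p$. No proper nonempty subproduct is invariant under rotation, so such subproducts kill $\CC[\cM_p]$. By the Leibniz rule, $\Delta$ is a derivation of $\CC[\cM_p]$ at $A$. It therefore kills all of $\cD_{p,q}$.

It remains to see that this derivation is nonzero. All indices $k$ lie in $[n+1,p-n-1]$, while the rotation group acts on $\fg$ with weights in $[-n,n]$. So the $\partial_{k,c}$ with $k$ in the first range are independent tangent vectors to $X_p$. The reflection turns $\Delta$ into a combination of monomials with indices $p-k$, adding up to $qp\neq p$. Hence the average of $\Delta$ over $H$ is nonzero in $\Sym^{q+1}(W^*)$. It pairs nontrivially with an element of $\Sym^{q+1}(W)^H$, and this element is the leading term of a function in $\CC[\cM_p]$.
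\qed

\subsection{The main estimate}
An {\em obstruction of width $s$} at $A$ consists of a frame $E\subset A$ and a nonzero linear form $T$ on $\Sym^mW$, for some $m\ge1$, such that
\begin{enumerate}
\item[(T1)] $T(uv)=0$ whenever $u$ is $H$-invariant and $0<\deg u<m$;
\item[(T2)] $T$ vanishes on $\Sym^mW_{E\cup I}$ whenever $|I|\le s$.
\end{enumerate}
By (\ref{split}) and (T2), we have $m>s$. By (T1) and (\ref{benson}), we have $m\le|H|+1$.

\begin{Theorem}\label{Width}
For fixed $n$, every obstruction at a configuration of $p$ points has width at most $(1+o(1))\sqrt{2np/(n+1)}$.
\end{Theorem}

The proof occupies the rest of this section. We first show that, after some differentiation, the variables on which $T$ depends have characters close to zero on a circle $\ZZ/M$. Next, (T1) prevents a monomial from going much more than once around this circle. Finally, (T2) forces some monomial to travel a distance of about $(n+1)s^2M/(2np)$.

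\subsection{Subset sums}
Put $\ell=\sqrt p$. We may assume $s\ge\ell$. Fix $\ep>0$, small in terms of $n$, and let $p$ be large. The positive constants $c$ and $C$ may depend on $n$ and $\ep$, and may change from line to line. The notation $O_n$ indicates dependence on $n$ alone.

Since $|H|\ge\ell$, Lemma \ref{Group} applies. Let $J=[H:H_0]\le J_n$, and let $\Ga$ be the character group of $H_0$, written additively. The eigenspaces satisfy
\begin{equation}\label{dim}
\dim W_\chi\le\dim V_\chi\le n(n+2)\,p/N\ .
\end{equation}

A {\em monomial} is a product of $H_0$-eigenvectors in $W$, given with its factorization. It is {\em zero-sum} if it has positive degree and its characters add up to $0$. A homogeneous element $u$ is {\em alive} if $T_u=T(u\,\cdot\,)$ is nonzero. Factors of alive elements are alive. For alive $u$ put
\[
K(u)=\{\chi\in\Ga\ :\ uw\ \mbox{is alive for some}\ w\in W_\chi\}\ .
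\]
This set can only shrink as factors are appended to $u$.

Expanding $u$ according to (\ref{split}) shows that $T_u$ vanishes on $W_{E\cup I}$ for $|I|\le s-\deg u$. On the other hand, $T_u$ factors through the projection of $W$ to $\bigoplus_{\chi\in K(u)}W_\chi$. Some $W_{E\cup I}$ maps onto this space, with $|I|$ at most its dimension. With (\ref{dim}) this gives
\begin{equation}\label{many}
|K(u)|\ge k:=\frac{N}{2n(n+2)\,\ell}\qquad\mbox{if}\ \deg u\le\ell/2\ .
\end{equation}
We will only use (\ref{many}) in degrees $O_n(\ep\ell)$.

Applying (\ref{benson}) to $H/H_0$ acting on $\Sym(W)^{H_0}$, and then (T1), we get:
\begin{enumerate}
\item[(Z)] a product of $J$ zero-sum monomials, of total degree less than $m$, is not alive.
\end{enumerate}
Let $u_0$ be an alive product of as many zero-sum monomials of degree at most $3\ep\ell$ as possible. Then $\deg u_0\le3J\ep\ell$, and
\begin{enumerate}
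\item[(F)] if $u_0v$ is an alive monomial and $\deg v\le3\ep\ell$, then $v$ has no zero-sum subproduct.
\end{enumerate}

For a finite subset $B$ of an abelian group, let $\la_B(x)=|(B+x)\setminus B|$. This function is even and subadditive. Since $\sum_x|B\cap(B+x)|=|B|^2$,
\begin{equation}\label{avg}
|Y|\ge2|B|\quad\Longrightarrow\quad\la_B(y)\ge|B|/2\ \ \mbox{for some}\ y\in Y\ .
\end{equation}

The next lemma adapts the greedy argument of~\cite{EH, Olson}. Let $f$ map a set of characters to a finite abelian group $Q$. In the lemma we append only factors whose characters lie in the domain of $f$. Let $\Sigma(v)\subset Q$ be the set of sums of $f$ over the subproducts of $v$, including the empty one. Let $Q(u)$ be the subgroup generated by $f(K(u))$.

\begin{Lemma}\label{Greedy}
Let $u$ be alive. Suppose $|f(K(uv))|\ge\kappa>0$ for all alive $uv$ within the degree bounds below, whose implied constants are absolute.

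\noindent 1) For $0<\theta\le1/2$ there is an alive $uv$ with $\deg v=O(\theta|Q(u)|/\kappa+\log2|Q|)$ such that $|\Sigma(v)|>\theta|Q(u)|$ or $Q(uv)\ne Q(u)$.

\noindent 2) There is an alive $uv$ with $\deg v=O(|Q|/\kappa+\log^22|Q|)$ and $\Sigma(v)\supset Q(uv)$.
\end{Lemma}

\demo
Suppose $B=\Sigma(v)$ has at most $|Q(u)|/2$ elements and $K=f(K(uv))$ still generates $Q(u)$. Let $j=\lceil2|B|/\kappa\rceil$. In the Cayley graph of $\pm K$, the ball of radius $3j$ is either all of $Q(u)$ or contains $j$ disjoint unit balls, centred along a geodesic. In both cases it has at least $2|B|$ elements. By (\ref{avg}) and subadditivity, some $y\in K$ has
\[
\la_B(y)\ge|B|/(6j)\ge\min(|B|,\kappa)/18\ .
\]
Appending a corresponding factor replaces $B$ by $B\cup(B+y)$. Iterating proves 1).

For 2), apply 1) twice in succession with $\theta=1/2$. Two subsets of density greater than $1/2$ add up to the whole group. If the subgroup drops along the way, start again in the smaller subgroup. Its order is at least halved each time, which gives the stated bound.
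\qed

When $f$ is the identity on a subgroup $Q$ of $\Ga$, appending one more factor in 2) creates a zero-sum subproduct. Together with (F) and (\ref{many}), this shows:
\begin{enumerate}
\item[(G)] if $u_0v$ is an alive monomial and $\deg v\le2\ep\ell$, then $K(u_0v)$ generates a subgroup of order at least $cN$.
\end{enumerate}

\subsection{Levels}

\begin{Lemma}\label{Levels}
There is an alive monomial $u_1=u_0v$ with $1\le\deg v\le\ep\ell+C\log^7p$, together with an abelian group $\La$, a homomorphism $\La\to\Ga$, a surjection $\om:\La\to\ZZ$ with finite kernel $L$, and a lift to $\La$ of each element of $K(u_1)$, with the following properties.

\noindent 1) The kernel of $\La\to\Ga$ is generated by an element $z_0$ with $\om(z_0)=M>0$. The image $\Ga_1$ has order $M|L|\ge cN$.

\noindent 2) The lifts satisfy $|\om|\le t$, for an integer $t$ with $1\le t\le CM/\ell$.

\noindent 3) If $u_1v'$ is an alive monomial and $\deg v'\le\log^6p$, the lifts of $K(u_1v')$ generate $\La$.
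\end{Lemma}

\demo
Start from $u_0$. Let $\Ga'$, of order $N'$, be generated by the current set $K$. By Lemma \ref{Greedy} we can append three successive monomials whose sets of subset sums $B_1,B_2,B_3\subset\Ga'$ have more than $\theta N'$ elements. Keep extending the third one while some $\chi\in K$ has $\la_{B_3}(\chi)>N/(\theta\ell)$. This takes at most $\theta\ell$ further steps. If $K$ ceases to generate $\Ga'$, start again from the current monomial. By (G) this happens at most $C$ times. So for $\theta$ small in terms of $n$ and $\ep$, we finish at a monomial $u$ after at most $\ep\ell$ steps.

By (F), the equation $b_1+b_2+b_3=0$ has only one solution with $b_i\in B_i$. In terms of the characters $\psi$ of $\Ga'$,
\[
\sum_\psi\widehat B_1(\psi)\widehat B_2(\psi)\widehat B_3(\psi)=N'\ ,\qquad
\widehat B(\psi)=\sum_{b\in B}\psi(b)\ .
\]
The trivial character contributes at least $\theta^3N'^3$, and $\sum_\psi|\widehat B_1\widehat B_2|\le N'^2$. Hence some $\psi\ne1$ has $|\widehat B_3(\psi)|\ge\theta^3N'/2$. Since
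\[
|1-\psi(\chi)|\,|\widehat B_3(\psi)|\le2\la_{B_3}(\chi)\ ,
\]
each $\chi\in K(u)$ satisfies $\psi(\chi)=e^{2\pi i\alpha}$ with $|\alpha|\le C/\ell$. Lift $\chi$ to the element $(\chi,\alpha)$ of
\[
\La_0=\{(\chi,\alpha)\in\Ga'\times\RR\ :\ \psi(\chi)=e^{2\pi i\alpha}\}\ .
\]

As $K(u)$ generates $\Ga'$, some lift has $\alpha\ne0$. So $\psi$ has order at least $c\ell$, and its kernel has order at most $CN/\ell$. By (G), a lift with $\alpha\ne0$ remains available after any $C\log^7p$ further steps. The available lifts therefore generate a subgroup of index at most $N$ in $\La_0$, and this subgroup can drop at most $\log_2N$ times. Extend $u$ by at most $\log^6p$ factors whenever this makes it drop. We reach $u_1$ and a subgroup $\La$ satisfying 3).

Write $\alpha(\La)=\rho\ZZ$ with $\rho>0$, and put $\om=\alpha/\rho$. The kernel of $\La\to\Ga$ is a nonzero subgroup of $\{0\}\times\ZZ$, so it is cyclic and $M\ge1/\rho$. This gives 2), and the inequality in 1) follows from (G).
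\qed

Note the consequences $M\ge c\ell$ and $t|L|\le Ck$. We call $\om(\chi)$, computed on the lift, the {\em level} of a character $\chi\in K(u_1)$. The {\em positive mass} of a monomial is the sum of its positive levels. The {\em negative mass} is the absolute value of the sum of its negative levels. Put $\nu=t\log^6p=o(M)$.

\subsection{The mass of a monomial}
A monomial of degree at most $\log^6p$ is called {\em full} if its subset sums in $\La$ contain $\om^{-1}(I)$, for an interval $I$ of $t+1$ consecutive nonzero integers. Such an interval lies in $[-\nu,\nu]$.

\begin{Lemma}\label{Full}
One can append to $u_1$ successively $2J+3$ full monomials, each of degree at most $C\log^5p$, so that the product is alive.
\end{Lemma}

\demo
We construct one of them. All steps stay within the range of Lemma \ref{Levels}, 3).

By (\ref{many}) and (\ref{avg}), a block of $C\log p$ factors can be chosen with more than $k/2$ subset sums. Include in it a factor of nonzero level. Then at least $k/4$ differences of subset sums have $\om\neq0$. For a small constant $c_1$, at most $2c_1t|L|\le k/8$ elements of $\La$ satisfy $0<|\om|<c_1t$. So at least $k/8$ differences satisfy $c_1t\le|\om|\le Ct\log p$, a range containing at most $Ck\log p$ elements.

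Take $\lceil\log^4p\rceil$ such blocks in succession. Some $z$ in this range, with $\om(z)>0$, is a difference for at least $c\log^3p$ of them. The subset sums of their product then contain an arithmetic progression with difference $z$ and length $c\log^3p$.

The group $Q=\La/\ZZ z$ has order at most $Ck\log p$, and at most $C$ lifts have the same image in it. By Lemma \ref{Greedy}, 2), we can append $C\log^2p$ factors whose subset sums meet every class modulo $z$. These sums have $|\om|\le Ct\log^2p$. Adding them to the progression gives all elements of $\La$ over an interval of length $ct\log^3p-Ct\log^2p\ge2t+3$.
\qed

At least $J+2$ of the intervals have the same sign. Changing the signs of $\om$ and $z_0$ if necessary, we take it to be positive. Call the corresponding monomials $w_1,\dots,w_J,w',w''$, and put $u_2=u_1w_1\cdots w_Jw'w''$.

The map $\om$ induces a surjection $\bar\om:\Ga_1\to\ZZ/M$ whose kernel is the image of $L$. Choose $g\in H_0$ with
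\[
\chi(g)=e^{2\pi i\bar\om(\chi)/M}\qquad(\chi\in\Ga_1)\ .
\]
Its order is a multiple of $M$.

\begin{Proposition}\label{Mass}
Let $v$ be a monomial.

\noindent 1) If $u_1w_1\cdots w_Jv$ is alive, then $v$ has negative mass less than $J\nu$.

\noindent 2) If $u_2v$ is alive, then $v$ has positive mass less than $M+\nu$.
\end{Proposition}

\demo
1) Suppose not. Collect factors of $v$ of negative level until the opposite of their total level lies in the interval of $w_1$. The interval cannot be skipped, since the steps are at most $t$. Complete these factors to a zero-sum monomial with a subproduct of $w_1$. This uses negative mass at most $\nu$, so we can do the same with $w_2,\dots,w_J$. The product of the resulting $J$ monomials has degree less than $m$, because $u_1$ was not used. This contradicts (Z).

2) Suppose not. Start with all of $w''$, add factors of $v$ of positive level, and finish with a subproduct of $w'$. In this way we get a monomial $y$ whose lifts add up to $z_0$. It is zero-sum, so $\sum_{h\in H/H_0}h(y)$ is an invariant of degree less than $m$. By (T1) there is $h\notin H_0$ such that
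\[
u_1w_1\cdots w_J\,h(y)
\]
is alive. In particular the characters of $h(y)$ belong to $K(u_1)$.

Every $z\in\La$ with $|\om(z)|\le t$ is a difference of two subset sums of $w''$. These elements generate $\La$, so $h$ preserves $\Ga_1$. Moreover $\bar\om\circ h$ takes values in $[-\nu,\nu]$ on their images. This interval contains no nontrivial subgroup of $\ZZ/M$, so $\bar\om\circ h$ vanishes on the image of $L$. Hence $\bar\om\circ h=e\,\bar\om$ for an integer $e$ with $|e|\le\nu$. The multiples $e,2e,\dots,te$ all lie in $[-\nu,\nu]$ modulo $M$. As $3\nu<M$, they do so as integers, and $|e|\le\log^6p$. But $h^J\in H_0$ gives $e^J\equiv1$ modulo $M$, and $M\ge c\ell$. Therefore $e=\pm1$.

If $e=-1$, then $h(y)$ has negative mass at least $M$, contrary to 1). If $e=1$, then $g$ and $h^{-1}gh$ agree on $\Ga_1$. So $h$ commutes with $g^{[\Ga:\Ga_1]}$, an element of order at least $cM$. This contradicts Lemma \ref{Group}.
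\qed

\begin{Lemma}\label{Low}
There is an alive extension $u_3$ of $u_2$, of total degree $O_n(\ep\ell)$, such that the sum $W^{\rm low}$ of the $W_\chi$ with $\chi\in K(u_3)$ and $\om(\chi)\le\ep M/\ell$ has dimension $O_n(\ep\ell)$.
\end{Lemma}

\demo
Append factors of level at most $-\ep M/\ell$ as long as possible. By Proposition \ref{Mass} this stops after $C\log^6p$ steps.

Next, some extension by at most $C\log^2p$ factors leaves fewer than $\ep N/\ell$ available characters of level zero. Otherwise Lemma \ref{Greedy}, applied in the image of $L$, which has order at most $CN/\ell$, would produce a zero-sum subproduct contrary to (F).

At most $3\ep N/\ell$ characters of level at most $\ep M/\ell$ now remain, and (\ref{dim}) concludes.
\qed

\subsection{Secant varieties and the end of the proof}
We identify linear forms on symmetric powers with homogeneous polynomials, on which elements of the symmetric algebra act by differentiation. We first replace $T_{u_3}$ by a polynomial of bounded degree in each point.

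\begin{Lemma}\label{Bounded}
Let $d=\lceil2/\ep^2\rceil$. There are a set $D\supset E$ of $O_n(\ep\ell)$ points and a homogeneous $b\in\Sym(W_D)$ such that $P=T_{u_3b}$ is nonzero and is killed by $W_D$. Regarded as a polynomial on $V$ through $V/V_D=W/W_D$, it is killed by $\Sym^{d+1}V_a$ for every $a$. It vanishes on $V_I$ whenever $|I|\le s'$, where $s'=s-\deg u_3-|D|$.
\end{Lemma}

\demo
First choose $D$ so that $W_D$ projects onto $W^{\rm low}$, and choose $b$ of largest degree with $u_3b$ alive. Then $W_D$ kills $P$. Now $W$ is spanned by $W_D$, by eigenvectors which kill $P$, and by eigenvectors of level greater than $\ep M/\ell$. So $P$ is nonzero on a product of eigenvectors of the last kind. Proposition \ref{Mass} gives $\deg P\le2\ell/\ep$.

If $P$ has degree greater than $d$ along some $W_{D\cup\{a\}}$, add $a$ to $D$ and replace $P$ by a nonzero derivative of highest order along this space. This can happen at most $\ep\ell$ times. The last assertion follows from (T2).
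\qed

Let $\Omega$ consist of $K(u_3)$ and the characters occurring in $\fg^*$. Then $P$ factors through the projection of $V$ to $V_\Omega=\bigoplus_{\chi\in\Omega}V_\chi$. We use the same notation for the spaces $V_a$ and for their images.

By Dirichlet's approximation theorem there is an integer $1\le j_0\le\sqrt\ell$ such that the boundedly many characters of $\fg^*$ take values $1+o(1)$ on $g^{j_0}$. We can thus write $\chi(g^{j_0})=e^{2\pi i\sigma(\chi)}$ with $\sigma(\chi)=o(1)$ for all $\chi\in\Omega$. On $K(u_3)$ we have $\sigma=j_0\,\om/M$. For $\tau\in\CC$, let $R_\tau$ act on $V_\chi$ by $e^{\tau\sigma(\chi)}$.

\begin{Lemma}\label{Secant}
A derivative $P'$ of $P$ of order $i$ vanishes at every sum of at most $s'-i$ vectors of the form $R_\tau v$, with $\tau\in\CC$, $a\in A$ and $v\in V_a$.
\end{Lemma}

\demo
Expanding the $i$ directions along the $V_a$ shows that $P'$ vanishes on $V_I$ for $|I|\le s'-i$.

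Let $e\le d+1$. A sum of $e$ values of $\sigma$ is $o(1)$, and modulo $1$ it depends only on the sum of the characters. Hence $R_\tau$ is a scalar on each $H_0$-isotypic component of $\Sym^eV_\Omega$. It therefore acts as an element of the group algebra, and
\[
(R_\tau v)^e\in\sum_{h\in H_0}\Sym^eV_{ha}\ .
\]
Now expand the value of $P'$ multilinearly. A term with an exponent greater than $d$ vanishes, by the case $e=d+1$ and Lemma \ref{Bounded}. Every other term is a combination of terms involving at most $s'-i$ points.
\qed

Let $r$ be the number of $\langle g\rangle$-orbits inside the free $H_0$-orbits, so that $rM\le p$. Put $s_0=\dim W^{\rm low}+\dim\fg+n+1$.

\begin{Lemma}\label{High}
Let $P'$ be a nonzero derivative of $P$ of order $i$, and let $y\ge0$ be an integer with $yr+s_0\le s'-i$. Then some $W_\chi$ with $\chi\in K(u_3)$ and $\om(\chi)>y+\lfloor y/n\rfloor$ does not kill $P'$.
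\end{Lemma}

\demo
Put $j=y+\lfloor y/n\rfloor$ and suppose the contrary. Then $P'$ factors through the quotient $\bar V$ of $V$ by all $W_\chi$ with $\chi\notin K(u_3)$ or $\om(\chi)>j$. Let $U$ be the sum of the $V_\chi$ with $\chi\in K(u_3)$ and $1\le\om(\chi)\le j$. The kernel of $\bar V\to U$ has dimension at most $\dim W^{\rm low}+\dim\fg$. We show, by Terracini's method, that the sums in Lemma \ref{Secant} are dense in $\bar V$.

Choose a point $a$ in one of the $r$ orbits. For $v\in V_a$ let $v^{(1)},\dots,v^{(j)}$ be the components of its image in $U$, sorted by level. The span of all these components contains the images of all the spaces $g^eV_a$. The image of $R_\tau v$ is $\sum_ez^ev^{(e)}$, where $z=\exp(\tau j_0/M)$.

Take $y$ pairs $(\tau,v)$ with distinct values of $z$, letting $v$ run cyclically through a basis of $V_a$. Differentiate with respect to the vectors and the parameters $\tau$. For each basis vector $v$, we obtain the value of $\sum_ez^ev^{(e)}$ at $y$ nonzero points, and its derivative at $\lfloor y/n\rfloor$ of them at least. By Hermite interpolation these vectors span $v^{(1)},\dots,v^{(j)}$.

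Do this for all $r$ orbits, and add one summand for each of the at most $n+1$ remaining points. The differential of the sum then maps onto $U$. With at most $\dim W^{\rm low}+\dim\fg$ further summands it maps onto $\bar V$. We have used at most $yr+s_0$ summands, so Lemma \ref{Secant} gives $P'=0$, a contradiction.
\qed

\medskip
\noindent{\sc Proof of Theorem \ref{Width}.}\;
Let $X=s'-s_0+1=s-O_n(\ep\ell)$. Apply Lemma \ref{High} successively for $i=0,\dots,X-1$, with $y=\lfloor(X-1-i)/r\rfloor$, each time differentiating along the eigenvector it provides. We obtain a monomial $v$ such that $u_3v$ is alive, with positive mass at least
\[
\sum_{x=0}^{X-1}\left(\left\lfloor\frac xr\right\rfloor+\left\lfloor\frac x{nr}\right\rfloor+1\right)
\ \ge\ \frac{X^2}{2r}+\frac{X^2}{2nr}\ .
\]
Here we used $\sum_{x<X}(\lfloor x/R\rfloor+\frac12)\ge X^2/(2R)$, which is an equality when $R$ divides $X$ and follows in general by convexity. By Proposition \ref{Mass},
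\[
\frac{n+1}{2n}\,X^2\le r(M+\nu)\le(1+o(1))\,p\ .
\]
Since $\ep$ was arbitrary, the theorem follows.
\qed

\section{The deck map and the invariants of binary forms}
\label{Global}

\subsection{The embedding theorem}
The injectivity below is an instance of the logarithmic bounds of~\cite{ACKR}. We give the argument because we need it for formal neighbourhoods too.

\begin{Proposition}\label{Reduce}
Let $q_0=n+3+\lceil(n+2)\log_2p\rceil$ and $q_0\le q\le p$. Then $\delta_{p,q}$ is finite and injective. It is injective on the Zariski tangent space at every configuration which has no obstruction of width $q-q_0$.
\end{Proposition}

\demo
The power sums of the values of a function of at most $q$ points are traces, so such a function is integral over $\cD_{p,q}$. As $q\ge2n+3$, these functions generate $\CC[X_p]$. Hence $\delta_{p,q}$ is finite.

Let $A$ and $B$ be configurations of $p$ points, and fix a frame $E$. At most $2p^{n+2}$ homographic images of $A$ or $B$ contain $E$. While several of them remain, choose a point lying in some but not all, and keep the smaller of the two classes. After renaming, the last survivor is $A$ itself. We obtain sets $S^+\supset E$ and $S^-$, of total size at most $q_0$, such that $A$ is the only image of $A$ or $B$ which contains $S^+$ and avoids $S^-$. For $Y\in\{A,B\}$, $I\subset A$ and $\gamma\in G$, it follows that
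\begin{equation}\label{sieve}
\sum_{R\subset S^-}(-1)^{|R|}\,{\bf 1}\{\gamma(S^+\cup R\cup I)\subset Y\}
={\bf 1}\{\gamma A=Y\}\ .
\end{equation}
Take $I=\emptyset$ and sum over $\gamma$. The left side counts tuples in $Y$ of prescribed projective types, so it depends only on $\delta_{p,q}(Y)$. The right side is nonzero for $Y=A$. This proves injectivity.

Now take $B=A$ and $|I|\le s=q-q_0$. Let $f$ be a regular function of the points labelled by $E\cup I$, and fix an integer $e$. For each $R$ such that $S=S^+\cup R\cup I$ is a configuration, choose $f_R\in\CC[X_{|S|}]$ as follows. It agrees with $f$ to order $e$ at the point $S$, and it vanishes to order $e$ at the finitely many other points represented by tuples from $A$. The remaining $R$ do not contribute to (\ref{sieve}). That identity gives
\[
\sum_R(-1)^{|R|}\,\Tr f_R\equiv\sum_{h\in H}h(f)\pmod{\fm^e}\ .
\]
So the closure of $\cD_{p,q}$ in $\cO^H$ contains the $H$-average of $f$.

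Suppose that the averages of the elements of the algebras $\Sym(W_{E\cup I})$, $|I|\le s$, generate $\Sym(W)^H$. Taking leading terms shows that $\cD_{p,q}$ is dense in $\cO^H$, so the tangent map is injective. If they do not generate, then in some degree $m\ge1$ a nonzero linear form on $\Sym^m(W)^H$ kills these averages and all products of two invariants of positive degree. Its composite with the averaging operator is an obstruction of width $s$.
\qed

We can now answer Question \ref{Qgen}.

\begin{Theorem}\label{Main}
For every $n\ge1$,
\[
q_n(p)=(1+o(1))\sqrt{\frac{2np}{n+1}}\qquad(p\to\infty)\ .
\]
\end{Theorem}

\demo
The lower bound is Proposition \ref{Lower}. Fix $\eta>0$ and let $q\ge(1+\eta)\sqrt{2np/(n+1)}$. For large $p$, Theorem \ref{Width} excludes obstructions of width $q-q_0$, since $q_0=O_n(\log p)$. By Proposition \ref{Reduce}, the map $\delta_{p,q}$ is finite, injective, and injective on all tangent spaces. It is therefore a closed embedding.
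\qed

\begin{Remark}
An obstruction has width at most $|H|$. Hence $\delta_{p,q}$ is already an embedding near every configuration with fewer than $q-q_0$ symmetries.
\end{Remark}

\subsection{The translation for binary forms}
Let $F$ be a binary $p$-ic, written as a product of linear forms. For a set $S$ of $q$ of these, let $F_S$ be their product. If $I$ is a homogeneous invariant of the $q$-ic, its {\em norm} $\prod_SI(F_S)$ is an invariant of $F$. For $p=5$ and $q=4$, the norms of the invariants of degree $6$ have the same span as the six invariants studied in~\cite{Abdesselam}.

\begin{Corollary}
Consider the following statement: every invariant of the binary $p$-ic whose degree is divisible by $2p-2$ becomes, after multiplication by a power of the discriminant, a polynomial in norms of invariants of the $q$-ic with degrees divisible by $2q-2$.

For every $\eta>0$ and all large $p$, it is true when $(1+\eta)\sqrt p\le q\le p$. It is false when $q\ge3$ and $(q+1)(q+2)\le p$.
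\end{Corollary}

\demo
The ring $\CC[\cM_q]$ consists of the quotients $I/\Disc^e$ of degree zero, and likewise for $p$. The norm of the discriminant of the $q$-ic is a power of $\Disc(F)$. The elementary symmetric functions of the values of $I/\Disc^e$ on the $F_S$ are the coefficients in $z$ of the norm of $z\,\Disc^e+I$, divided by the norm of $\Disc^e$. Clearing denominators shows that the statement is equivalent to $\cD_{p,q}=\CC[\cM_p]$. Now apply Theorem \ref{Main} and Proposition \ref{Lower} with $n=1$.
\qed

\section{Some remaining problems}
\label{Further}

\subsection{Algebraic Geometry}
We have only treated points in general position, which for binary forms means inverting the discriminant. The theorem on the quintic needs no such localization. For odd $p$, deleting one root of a semistable $p$-ic leaves a semistable form, so $\delta_{p,p-1}$ extends to the projective quotients. We do not know whether this extension is a closed embedding for large $p$. One may also ask which constant replaces $2n/(n+1)$ for other group actions.

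\subsection{Combinatorial Algebra}
Our proof gives no useful error term, and it says little about small $p$. Is $q_1(p)-\sqrt p$ bounded? A positive answer would have to avoid the logarithmic loss in Proposition \ref{Reduce}, as well as the losses in Theorem \ref{Width}. It would also be good to have explicit formulas, in symbolic notation, expressing a given invariant in terms of norms.

\end{document}
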